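\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,times,enumitem,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\be}{\bm{\varepsilon}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\Pn}{\mathbb{P}_\star}
\newcommand{\En}{\mathbb{E}_\star}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of posterior contraction\\ for generic spike-and-slab priors}
\author{Claude}
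\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang and Sun showed that a broad class of spike-and-slab priors attains the nearly optimal posterior contraction rate in sparse linear regression with unknown variance. We give a short proof of their theorem, with smaller constants. The true noise lies near a certain sphere. By the Cauchy--Schwarz inequality, so does the standardized residual of a posterior draw. Comparing the two vectors bounds the errors in the coefficients and in the variance at once. Apart from elementary inequalities, the proof uses only Gaussian concentration.
\end{abstract}

\section{Introduction}\label{sec:intro}

We observe a response vector
\begin{equation}\label{model}
\Y=\X\bb^\star+\sigma_\star\be,\qquad \be\sim\mathcal N(\mathbf 0,\mathbf I_n),
\end{equation}
with a fixed $n\times p$ design $\X$ and $p>n$. Both $\sigma_\star$ and $\bb^\star$ are unknown, and the support $\xi_\star$ of $\bb^\star$ has $s\ge1$ elements. A generic spike-and-slab prior $\Pi$ on $\bt=(\sigma,\xi,\bb)$ draws the variance $\sigma^2$ and a model $\xi\subseteq\{1,\dots,p\}$ independently. Given these, it draws the coefficients independently, with
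\begin{equation}\label{prior}
\beta_j/\sigma\sim h_0\quad(j\notin\xi),\qquad \beta_j/\sigma\sim h_1\quad(j\in\xi).
\end{equation}
The spike $h_0$ is concentrated near zero, and the slab $h_1$ is spread out.

Particular priors of this kind were analyzed by \citet{nh} and \citet{csv}. The main theorem of \citet{js} covers a whole class of them. It says that the posterior recovers $\sigma_\star$ and $\bb^\star$ at the rate $\sqrt{s\log p/n}$, up to a local eigenvalue, and that it favors models of size $O(s)$.

Their proof follows the testing method of \citet{barron} and \citet{sl}. It constructs one test for the variance and another for the coefficients. It bounds the size and the uniform power of each, and then bounds the marginal likelihood from below on a further event. \citet{lgl} use the same method for grouped covariates. A more direct argument bounds the likelihood ratio pointwise after a union bound over supports. \citet{li} proceed in this way for variational approximations, with a known variance, a point-mass spike and a Gaussian slab. The pointwise bound is short, but it does not reach the constants of \citet{js}; see Section~\ref{sec:disc}.

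Our proof studies the standardized residual $(\Y-\X\bb)/\sigma$. If $\bt$ is drawn from the prior and $\Y$ from the model at $\bt$, this residual is exactly standard normal, whatever the prior. It therefore lies near the sphere of radius $\sqrt n$ orthogonal to the columns in $\xi\cup\xi_\star$. One use of the Cauchy--Schwarz inequality transfers this statement to a posterior draw under \eqref{model}. The true noise lies near the same sphere, and the theorem follows from the triangle inequality. There is no power calculation and no case distinction on $\sigma$, and the marginal likelihood enters through one deterministic integral.

The ingredients have precedents. Passing from the prior predictive law to the true law underlies the work of \citet{barron} and the remote contiguity of \citet{kleijn}. Prior mass conditions in R\'enyi divergence of order greater than one appear in \citet{zg}. Treating a posterior draw as if it had generated the data is known as the Nishimori identity, and is used for spike-and-slab sampling by \citet{kstz}. The union bound over models and the shape of our prior neighborhood come from \citet{sl} and \citet{js}, and the distance to our sphere combines the information in their two test statistics. Our contribution is to apply the transfer to the residual, so that a single geometric comparison does the rest.

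Section~\ref{sec:prior} recalls the class of priors. Section~\ref{sec:contraction} states the theorem, and Section~\ref{sec:selection} gives a consequence for model selection. Section~\ref{sec:proofs} proves both from two lemmas, whose proofs are in the appendix. Section~\ref{sec:disc} compares the argument with the alternatives.

\subsubsection*{Notation}
The quantities $p,s,\X,\bb^\star,h_0,h_1$ and the model prior may depend on $n$. We set
\[
\epsilon_n=\sqrt{s\log p/n},\qquad\text{so that}\qquad e^{-n\epsilon_n^2}=p^{-s}.
\]
All inequalities are asserted for sufficiently large $n$. The symbol $o(1)$ stands for a deterministic null sequence that does not depend on $\bt$ or on the data. We write $\|\cdot\|$ for the Euclidean norm, $\dist$ for Euclidean distance, and $\X_\xi$ for the columns of $\X$ indexed by $\xi$. The family $\F$ consists of the models $\xi$ for which these columns are linearly independent.

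Let $f_{\bt}$ be the density of $\mathcal N(\X\bb,\sigma^2\mathbf I_n)$, and let $m=\int f_{\bt}\,d\Pi(\bt)$ be the prior predictive density. Density, probability and expectation under \eqref{model} are denoted by $f_\star$, $\Pn$ and $\En$.

\section{The Class of Priors}\label{sec:prior}

We work in the setting of \citet{js}. Every column of $\X$ has norm $\sqrt n$, the value $\sigma_\star>0$ is fixed, $\xi_\star\in\F$, and $\epsilon_n\to0$.

\begin{assumption}[Prior]\label{asm:prior}
There are positive constants $A_1,A_2,A_3,c$ for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item The variance $\sigma^2$ has a fixed, continuous and positive density $g$ on $(0,\infty)$.
\item The law of $\xi$ is a distribution $\pi$ conditioned on $\F$, where
\[
\pi(\emptyset)\ge c,\qquad \pi(\xi_\star)\ge p^{-A_1s},\qquad \sum_{|\xi|>t}\pi(\xi)\le p^{-A_2t}\quad\text{for all }t\ge1.
\]
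\item The spike gives mass at most $e^{-n}$ to $\{|z|>z_{0n}\}$, where $pz_{0n}\sqrt{n/\log p}\to0$.
\item The slab density satisfies $h_1(z)\ge cp^{-A_3}$ whenever $|z|\le\max_j|\beta_j^\star|/\sigma_\star+\epsilon_n$.
\end{enumerate}
\end{assumption}

Part (c) allows a point mass at zero as well as a continuous spike. We abbreviate
\[
A=A_1+A_3+1,\qquad \rho_n=pz_{0n}/\epsilon_n,
\]
and note that $\rho_n\to0$. Since $s\log p=o(n)$, the quantity $pe^{-n}$ is eventually smaller than any fixed power of $p^{-s}$.

\section{Posterior Contraction}\label{sec:contraction}

The only condition on the design concerns the minimum united eigenvalue of \citet{js}.

\begin{assumption}[Design]\label{asm:design}
For a constant $K$ with $Ks\ge1$,\footnote{The original proof treats $Ks$ as a positive integer and uses Assumption~\ref{asm:prior}(b) at $t=Ks$. The inequality $Ks\ge1$ only makes this explicit. For $s\ge2$ it follows from $A<A_2K$, because (b) at $t=s-1$ gives $A_1s\ge A_2(s-1)$. For $s=1$ it cannot be dropped. Take two equal first columns, $\bb^\star=(1,0,\dots,0)^\T$, a point-mass spike, a standard normal slab, and $\pi$ uniform on $\emptyset,\{1\},\{2\}$. The other hypotheses hold with $K=1/2$, $A_1=A_3=1$ and $A_2=7$. The set $\widehat\Theta$ then forces $\xi=\{1\}$, but $\{2\}$ has the same posterior mass.}
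\[
\lambda:=\min_{\xi\in\F:\ |\xi\cup\xi_\star|\le(K+1)s}\lambda_{\min}\bigl(\X_{\xi\cup\xi_\star}^\T\X_{\xi\cup\xi_\star}/n\bigr)>0 .
\]
\end{assumption}

The number $\lambda$ may tend to zero with $n$. It is at most $1$, because the matrices above have unit diagonal.

\begin{theorem}[Posterior Contraction]\label{thm:main}
Let Assumptions~\ref{asm:prior} and~\ref{asm:design} hold with $A<A_2K$, and fix constants
\[
M_1,M_2>M_0:=\sqrt{2K}+\sqrt{2A}.
\]
Define
\[
\widehat\Theta=\left\{(\sigma,\xi,\bb):\quad
\begin{aligned}
&\frac{1-M_1\epsilon_n}{1+M_1\epsilon_n}\le\frac{\sigma^2}{\sigma_\star^2}\le\frac{1+M_1\epsilon_n}{1-M_1\epsilon_n},\\
&\xi\in\F,\quad|\xi\setminus\xi_\star|\le Ks,\quad\max_{j\notin\xi}|\beta_j|\le\sigma z_{0n},\\
&\|\bb-\bb^\star\|\le M_2\sigma_\star\epsilon_n/\sqrt\lambda
\end{aligned}\right\}.
\]
There are constants $C_1,C_2>0$ such that, for all large $n$,
\[
\Pn\Bigl(\Pi(\widehat\Theta\mid\Y)\ge1-e^{-C_1s\log p}\Bigr)\ge1-e^{-C_2s\log p}.
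\]
\end{theorem}

\citet{js} state this conclusion for $M_1,M_2>\sqrt{8\max\{A_2,1\}K}$. Since $A<A_2K$,
\[
M_0<\sqrt{2K}+\sqrt{2A_2K}\le\sqrt{8\max\{A_2,1\}K}.
\]
Thus Theorem~\ref{thm:main} contains their theorem and allows strictly smaller constants.

\section{Model Selection}\label{sec:selection}

If the true coefficients exceed the contraction radius, the posterior retains all of them.

\begin{corollary}[No Missed Covariates]\label{cor:sel}
In the setting of Theorem~\ref{thm:main}, suppose that $\min_{j\in\xi_\star}|\beta_j^\star|\ge M_3\sigma_\star\epsilon_n/\sqrt\lambda$ for a constant $M_3>M_0$. Then the conclusion holds with $\widehat\Theta\cap\{\xi\supseteq\xi_\star\}$ in place of $\widehat\Theta$.
\end{corollary}

This is a version of the overfitted model selection theorem of \citet{js}, with a different threshold for $M_3$. Their statement has $\sqrt{8A_3K}$, and their proof uses $\sqrt{8A_2K}$. Our threshold is below the latter when $A_2\ge1$. We do not revisit their separate result on exact selection, which needs further assumptions.

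\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

For a model $\xi$ with $|\xi\setminus\xi_\star|\le Ks$, let $V_\xi$ be the column space of $\X_{\xi\cup\xi_\star}$. Its dimension is at most $(K+1)s<n$. Define the sphere
\[
\Sp_\xi=\{\bu\in\mathbb R^n:\ \bu\perp V_\xi,\ \|\bu\|=\sqrt n\}.
\]
We need one fact about Gaussian vectors and one about the prior.

\begin{lemma}\label{lem:sphere}
Let $\Z\sim\mathcal N(\mathbf 0,\mathbf I_n)$, and let $r>0$ be a constant. Uniformly over $\xi$ with $|\xi\setminus\xi_\star|\le Ks$,
\[
\mathbb P\bigl(\dist(\Z,\Sp_\xi)>r\sqrt n\,\epsilon_n\bigr)\le p^{-(r^2/2-o(1))s}.
\]
\end{lemma}

\begin{lemma}\label{lem:mass}
Under Assumption~\ref{asm:prior}, $\int f_\star^2/m\le p^{(A+o(1))s}$.
\end{lemma}

Choose a constant $\eta>0$ so small that $A+\eta\le A_2K$ and that
\[
a=\sqrt{2(K+\eta)},\qquad b=\sqrt{2(A+\eta)}\qquad\text{satisfy}\qquad a+b<\min\{M_1,M_2\}.
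\]

\paragraph{Step 1: the true noise is near every sphere.}
Let $G$ be the event that $\dist(\be,\Sp_\xi)\le a\sqrt n\,\epsilon_n$ for all $\xi$ with $|\xi\setminus\xi_\star|\le Ks$. The sphere depends only on $\xi\setminus\xi_\star$, so there are at most $\sum_{j\le Ks}p^j\le2p^{Ks}$ spheres. By Lemma~\ref{lem:sphere},
\begin{equation}\label{eq:G}
\Pn(G^c)\le p^{-(\eta-o(1))s}.
\end{equation}

\paragraph{Step 2: the posterior residual is near its own sphere.}
For $\y\in\mathbb R^n$, let $R(\y)$ be the set of $\bt$ such that
\begin{equation}\label{eq:R}
\xi\in\F,\quad|\xi\setminus\xi_\star|\le Ks,\quad\max_{j\notin\xi}|\beta_j|\le\sigma z_{0n},\quad
\dist\Bigl(\frac{\y-\X\bb}{\sigma},\Sp_\xi\Bigr)\le b\sqrt n\,\epsilon_n .
\end{equation}
Put $q(\y)=\Pi(R(\y)^c\mid\y)$. By Bayes' rule, $\int qm$ is the probability that \eqref{eq:R} fails when $\bt\sim\Pi$ and $\y\mid\bt\sim f_{\bt}$. In that experiment $\xi\in\F$ almost surely, and $(\y-\X\bb)/\sigma$ is standard normal and independent of $\bt$. Assumption~\ref{asm:prior}(b), Assumption~\ref{asm:prior}(c) and Lemma~\ref{lem:sphere} bound the three remaining ways to fail:
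\[
\int qm\le c^{-1}p^{-A_2Ks}+pe^{-n}+p^{-(A+\eta-o(1))s}\le p^{-(A+\eta-o(1))s}.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:mass} now give
\[
\En\sqrt{q(\Y)}=\int\sqrt{qm}\,\frac{f_\star}{\sqrt m}\le\Bigl(\int qm\int\frac{f_\star^2}{m}\Bigr)^{1/2}\le p^{-(\eta/2-o(1))s}.
\]
By Markov's inequality,
\begin{equation}\label{eq:q}
\Pn\bigl(q(\Y)>p^{-\eta s/2}\bigr)\le p^{-(\eta/4-o(1))s}.
\end{equation}

\paragraph{Step 3: on $G$, we have $R(\Y)\subseteq\widehat\Theta$.}
Let $\bt\in R(\Y)$ and $\Z=(\Y-\X\bb)/\sigma$. Let $\widetilde\bb$ agree with $\bb$ on $\xi\cup\xi_\star$ and vanish elsewhere. Then $\|\bb-\widetilde\bb\|_1\le\sigma\rho_n\epsilon_n$, and so $\|\X(\bb-\widetilde\bb)\|\le\sigma\rho_n\sqrt n\,\epsilon_n$.

Let $\bu$ and $\bu_\star$ be points of $\Sp_\xi$ nearest to $\Z$ and $\be$. Rearranging $\X\bb+\sigma\Z=\X\bb^\star+\sigma_\star\be$ gives
\[
\X(\widetilde\bb-\bb^\star)+(\sigma\bu-\sigma_\star\bu_\star)
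=\sigma_\star(\be-\bu_\star)-\sigma(\Z-\bu)-\X(\bb-\widetilde\bb).
\]
On the left, the first term lies in $V_\xi$. The second is orthogonal to $V_\xi$ and has norm at least $\sqrt n\,|\sigma-\sigma_\star|$. Taking norms and dividing by $\sqrt n$, we obtain
\[
\Delta:=\Bigl(\frac{\|\X(\widetilde\bb-\bb^\star)\|^2}{n}+(\sigma-\sigma_\star)^2\Bigr)^{1/2}\le\bigl[a\sigma_\star+(b+\rho_n)\sigma\bigr]\epsilon_n .
\]
Substituting $\sigma\le\sigma_\star+\Delta$ and solving for $\Delta$ yields
\begin{equation}\label{eq:Delta}
\Delta\le\frac{a+b+\rho_n}{1-(b+\rho_n)\epsilon_n}\,\sigma_\star\epsilon_n=(a+b+o(1))\,\sigma_\star\epsilon_n .
\end{equation}

In particular, $|\sigma^2/\sigma_\star^2-1|\le2(a+b+o(1))\epsilon_n$. The endpoints of the variance interval in $\widehat\Theta$ are $1\pm2(M_1+o(1))\epsilon_n$, so the variance condition holds. Next, $\widetilde\bb-\bb^\star$ is supported on $\xi\cup\xi_\star$. Assumption~\ref{asm:design} and $\lambda\le1$ therefore give
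\[
\|\bb-\bb^\star\|\le\Delta/\sqrt\lambda+\sigma\rho_n\epsilon_n\le(a+b+o(1))\,\sigma_\star\epsilon_n/\sqrt\lambda\le M_2\sigma_\star\epsilon_n/\sqrt\lambda .
\]
The other conditions of $\widehat\Theta$ are part of \eqref{eq:R}. Hence $\bt\in\widehat\Theta$.

Thus $\Pi(\widehat\Theta^c\mid\Y)\le q(\Y)$ on $G$. By \eqref{eq:G} and \eqref{eq:q}, the theorem holds with $C_1=\eta/2$ and $C_2=\eta/5$. \qed

\subsection{Proof of Corollary~\ref{cor:sel}}
Decreasing $M_2$ if necessary, we may assume that $M_0<M_2<M_3$. If $\bt\in\widehat\Theta$ and $j\in\xi_\star\setminus\xi$, then
\[
\|\bb-\bb^\star\|\ge|\beta_j^\star|-\sigma z_{0n}\ge(M_3-o(1))\,\sigma_\star\epsilon_n/\sqrt\lambda .
\]
This contradicts the definition of $\widehat\Theta$. So every point of $\widehat\Theta$ has $\xi\supseteq\xi_\star$. \qed

\section{Discussion}\label{sec:disc}

The two terms of $M_0$ have separate sources. The term $\sqrt{2K}$ pays for the union bound on the true noise, and $\sqrt{2A}$ pays for the change of measure. The eigenvalue $\lambda$ is used only in the last display of Step~3. The variance bound and the prediction bound contained in \eqref{eq:Delta} hold without it.

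A pointwise likelihood bound pays for the union bound twice. Suppose that the variance is known and the spike is a point mass, and put $d=\|\X(\bb-\bb^\star)\|/(\sigma_\star\sqrt n\,\epsilon_n)$. To leading order, the union bound limits the log-likelihood ratio to $(\sqrt{2K}\,d-d^2/2)s\log p$. This falls below $-As\log p$ only for $d>\sqrt{2K}+\sqrt{2K+2A}$, which exceeds the threshold $\sqrt{8K}$ required when $A_2\le1$.

Lemma~\ref{lem:mass} also avoids two difficulties in the original lower bound on the marginal likelihood. That bound estimates the cross term between the noise and the spike by a multiple of $npz_{0n}$, which need not be $o(s\log p)$. It also uses a variance window of width of order $\epsilon_n^2$, whose prior mass is not $p^{-o(s)}$ when $s$ is bounded and $p$ is polynomial in $n$. In our proof the noise is integrated out exactly, and the cost of a wider window is absorbed in $A$.

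\appendix
\section*{Appendix}

\section{Proofs of the Two Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
We use the Gaussian concentration inequality \citep[Theorem~5.6]{blm}: if $F:\mathbb R^n\to\mathbb R$ is $1$-Lipschitz, then $\mathbb P(F(\Z)>\mathbb EF(\Z)+t)\le e^{-t^2/2}$ for every $t>0$.

Take $F=\dist(\cdot,\Sp_\xi)$. Let $\mathbf P$ be the orthogonal projection onto $V_\xi$, let $k=\dim V_\xi$, and let $T=\|\Z-\mathbf P\Z\|^2\sim\chi^2_{n-k}$. Then
\[
F(\Z)^2=\|\mathbf P\Z\|^2+(\sqrt T-\sqrt n)^2\le\|\mathbf P\Z\|^2+(T-n)^2/n .
\]
Hence $\mathbb EF(\Z)^2\le k+[2(n-k)+k^2]/n\le2k+2$. Since $k\le(K+1)s$ and $p\to\infty$, we have $\mathbb EF(\Z)=o(\sqrt{s\log p})$ uniformly in $\xi$. Now take $t=r\sqrt{s\log p}-\mathbb EF(\Z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Write $\tau=\sigma^2/\sigma_\star^2$, and let $B$ be the set of $\bt$ with
\[
\xi=\xi_\star,\qquad 1\le\tau\le1+\frac1{\sqrt n},\qquad
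\max_{j\in\xi_\star}|\beta_j-\beta_j^\star|\le\frac{\sigma}{\sqrt{sn}},\qquad
\max_{j\notin\xi_\star}|\beta_j|\le\sigma z_{0n}.
\]
We have $m\ge\Pi(B)\int f_{\bt}\,d\Pi(\bt\mid B)$. By convexity of $x\mapsto1/x$,
\begin{equation}\label{eq:jensen}
\int\frac{f_\star^2}{m}\le\frac1{\Pi(B)}\,\sup_{\bt\in B}\int\frac{f_\star^2}{f_{\bt}} .
\end{equation}

For $\bt\in B$, we have $\|\X(\bb-\bb^\star)\|\le\sqrt n\,\|\bb-\bb^\star\|_1\le\sigma(\sqrt s+\rho_n\sqrt{s\log p})$. Completing the square in each coordinate gives
\[
\int\frac{f_\star^2}{f_{\bt}}
=\Bigl(1+\frac{(\tau-1)^2}{2\tau-1}\Bigr)^{n/2}\exp\Bigl(\frac{\|\X(\bb-\bb^\star)\|^2}{2\sigma^2-\sigma_\star^2}\Bigr)
\le\exp\Bigl(\tfrac12+\bigl(\sqrt s+\rho_n\sqrt{s\log p}\bigr)^2\Bigr)=p^{o(s)} .
\]

It remains to bound $\Pi(B)$. For $\sigma\ge\sigma_\star$ and $j\in\xi_\star$, the constraint on $\beta_j/\sigma$ is an interval of length $2/\sqrt{sn}$. This interval lies in the range covered by Assumption~\ref{asm:prior}(d), because $1/\sqrt{sn}\le\epsilon_n$. Parts (a) to (d) of that assumption therefore give, in order, the four factors in
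\[
\Pi(B)\ge\frac{\sigma_\star^2g(\sigma_\star^2)}{2\sqrt n}\cdot p^{-A_1s}\cdot(1-pe^{-n})\cdot\Bigl(\frac{2cp^{-A_3}}{\sqrt{sn}}\Bigr)^{s}.
\]
Since $s\le n<p$, we have $n^{-1/2}(sn)^{-s/2}\ge s^{-1/2}n^{-s}\ge s^{-1/2}p^{-s}$. Thus $\Pi(B)\ge p^{-(A+o(1))s}$, and \eqref{eq:jensen} finishes the proof.
\end{proof}

\end{document}
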